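\documentclass[12pt, a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\DD{\mathcal D}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ker}{Ker}

\title[Bogomolov-Prokhorov invariant via norms of cochains]
{The Bogomolov-Prokhorov invariant of surfaces via norms of cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a cyclic group $G$ acting on a complex smooth projective surface $M$
we give an elementary proof of the theorem of Bogomolov-Prokhorov and Shinder
which computes $H^1(G, H^2(M, \Z))$ from the fixed curves.
We write down the isomorphism on cochains and check directly that it is bijective.
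The same argument applies to actions with arbitrary stabilizers.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act on a smooth projective complex surface $M$.
The subject of this note is the group
\[
H^1(G, H^2(M, \Z)),
\]
which obstructs stable linearizability of the action.
Its arithmetic counterpart goes back to Manin \cite{Ma}.
Bogomolov and Prokhorov \cite{BP} expressed it through the fixed curves when $M$
is rational and $G$ has prime order, by going through the classification of such actions.
Shinder \cite[Theorem 1.1]{Sh} extended their formula as follows.

\begin{theorem}\label{main-thm}
Suppose that $G = \Z/m$ acts non-trivially on a smooth projective surface $M$
such that $H_1(M, \Z) = 0$. If the fixed locus $M^G$ is non-empty and the action
is free outside of it, then there is a natural isomorphism
\[
H^1(G, H^2(M, \Z)) \simeq \bigoplus_{D \subset M^G} H^1(D, \Z) \otimes \Z/m,
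\]
with $D$ running through the one-dimensional components of $M^G$.
\end{theorem}

Shinder identifies both sides with the equivariant cohomology group $H^3_G(M, \Z)$.
For one side he uses the Hochschild-Serre spectral sequence. For the other he compares
$H^*_G(M,\Z)$ with $H^*(M/G,\Z)$ and studies the lens spaces around the singular points of $M/G$.
For rational surfaces Kresch and Tschinkel \cite{KT} treat more general actions, using
the Brauer group of the stack $[M/G]$ and the Artin-Mumford sequence.

\medskip

There is also earlier work in topology. For a non-free action of $G = \Z/p$, $p$ prime, on a closed simply connected
$4$-manifold, Edmonds \cite[Proposition 2.4]{E1} showed that $\dim H^1(M^G, \Z/p)$ is the number
of cyclotomic summands of $H^2(M, \Z)$. This is the numerical content of Theorem \ref{main-thm} in that case.
The usual method for such results is to show that the spectral sequence of equivariant cohomology
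degenerates, and then to use the localization isomorphism $H^i_G(M) \simeq H^i_G(M^G)$ for $i > 4$;
see \cite[Sections 2, 3]{E2}, and \cite{Sw} for a version with Tate cohomology.
Applied in degree $5$, this method is the shortest earlier route to Theorem \ref{main-thm} that we are aware of.

\medskip

Here we prove Theorem \ref{main-thm} without equivariant cohomology, spectral sequences,
localization or the quotient $M/G$. From group cohomology we need only the description
(\ref{eq-H1}) of $H^1$. The isomorphism is given by a formula.
Let $N \in \Z[G]$ be the sum of all elements of $G$. A class in $H^1(G, H^2(M, \Z))$
is represented by a $2$-cocycle $z$ whose norm $Nz$ is a coboundary, and we put
\begin{equation}\label{eq-phi}
\Phi[z] = [\, b|_{M^G} \bmod m \,] \in H^1(M^G, \Z/m), \quad \text{where } Nz = db.
\end{equation}

In Section \ref{sec-map} we check that $\Phi$ is well defined, and Section \ref{sec-cochains}
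contains two short lemmas on cochains.
The main point comes in Section \ref{sec-proof}: once a fixed point is removed from $M$, the $2$-cochains admit an equivariant
projection onto the $2$-cocycles. Surjectivity and injectivity of $\Phi$ each follow by
solving an equation in cochains, one orbit of simplices at a time, and applying this projection to the solution.
In Section \ref{sec-stab}, which is not needed for Theorem \ref{main-thm}, we
drop the assumption that the action is free outside of $M^G$.

\medskip

The individual tools are classical. Working with $N$ and $g-1$, for a generator $g$ of $G$, on (co)chains is the idea of
Smith theory \cite[Chapter III]{Br}. Lemma \ref{lem-orbits} is the usual computation of the Tate cohomology of a
permutation module. Deleting a fixed point and splitting an exact sequence of projective modules
are standard devices in transformation groups. Our contribution is the observation that, together with (\ref{eq-phi}),
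they suffice.

\subsection*{Notation}

Surfaces are connected and defined over $\C$. Cochains and cohomology have integer coefficients unless
others are indicated. We write $g$ for the standard generator of $G = \Z/m$ and set
\[
T = g - 1, \qquad N = 1 + g + \dots + g^{m-1},
\]
so that $TN = NT = 0$. For every $G$-module $L$ we have \cite[Theorem 6.2.2]{Wei}
\begin{equation}\label{eq-H1}
H^1(G, L) = \Ker(N: L \to L) \, / \, TL.
\end{equation}

\section{The homomorphism $\Phi$}
\label{sec-map}

Let $Y$ be a topological space with a $G$-action. Restricting singular cochains to the fixed locus and reducing them modulo $m$
gives a map of complexes
\[
\rho: C^*(Y) \to C^*(Y^G, \Z/m).
\]
On $Y^G$ the operator $N$ is multiplication by $m$, so $\rho N = 0$.

\begin{lemma}\label{lem-phi}
If $H^1(Y) = 0$, then the rule $\Phi[z] = [\rho(b)]$, where $z$ is a $2$-cocycle and $Nz = db$,
defines a homomorphism
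\[
\Phi = \Phi_Y: H^1(G, H^2(Y)) \to H^1(Y^G, \Z/m).
\]
It commutes with pull-backs along equivariant maps between such spaces.
\end{lemma}
\begin{proof}
The cochain $\rho(b)$ is a cocycle because $d\rho(b) = \rho(Nz) = 0$.
As $H^1(Y) = 0$, the equation $Nz = db$ determines $b$ up to a coboundary.
By (\ref{eq-H1}) any other representative of $[z]$ has the form $z + Tw + de$ with $w$ a cocycle.
Its norm is $d(b + Ne)$, and $\rho(b + Ne) = \rho(b)$.
Additivity and compatibility with pull-backs are clear from the formula.
\end{proof}

\section{Simplicial cochains}
\label{sec-cochains}

In this section and the next one $M$ and $G$ are as in Theorem \ref{main-thm}.
The action can be linearized near each fixed point, so $M^G$ is a disjoint union of finitely many
points and smooth projective curves.

A smooth action of a finite group on a compact manifold is simplicial with respect to some finite triangulation \cite{Il}.
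We use the barycentric subdivision of such a triangulation of $M$.
The vertices of each simplex then carry an order which $G$ preserves.
In particular an element of $G$ taking a simplex to itself fixes it pointwise,
and $M^G$ is a subcomplex. We choose a vertex $P \in M^G$.

Let $Y \subset M$ be an invariant subcomplex.
From now on $C^i(Y)$ denotes the simplicial cochains, that is, the integer-valued
functions on the finite $G$-set of $i$-simplices of $Y$.
Restriction from singular to simplicial cochains commutes with $G$ and $\rho$ and is an isomorphism on cohomology,
so $\Phi$ may be computed simplicially.

\begin{lemma}\label{lem-orbits}
\begin{enumerate}
\item[(a)] If $c \in C^i(Y)$ and $Nc = 0$, then $c \in TC^i(Y)$.
\item[(b)] If $c \in C^i(Y)$ is invariant and $\rho(c) = 0$, then $c \in NC^i(Y)$.
\item[(c)] Every element of $C^i(Y^G, \Z/m)$ equals $\rho(c)$ for some invariant $c$.
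\end{enumerate}
\end{lemma}
\begin{proof}
We may treat each orbit of simplices separately. On the orbit of $\sigma$ the function $Nc$ is constant, equal to
$|\Stab(\sigma)|$ times the sum of the values of $c$. If this sum is zero, then taking partial sums
along the orbit solves $c = Tc'$, which gives (a).
We also see that a constant function on the orbit is a norm if and only if it is divisible by $|\Stab(\sigma)|$.
This number is $m$ for $\sigma \subset Y^G$ and $1$ otherwise, which gives (b).
For (c) lift the values to $\Z$ and extend by zero.
\end{proof}

\begin{lemma}\label{lem-inv}
If $z \in C^2(M)$ and $Nz$ is a coboundary, then $Nz$ is the coboundary of an invariant cochain.
\end{lemma}
\begin{proof}
Let $Nz = db$. Then $d(Tb) = TNz = 0$. Since $H^1(M) = 0$ we can write $Tb = da$,
and after subtracting a constant $a(P) = 0$.
Now $d(Na) = NTb = 0$, so $Na$ is constant, with value $m \cdot a(P) = 0$.
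By Lemma \ref{lem-orbits}(a) we have $a = Ta'$, and $b - da'$ is the required invariant cochain.
\end{proof}

\section{Cohomology of punctured surfaces}
\label{sec-proof}

Let $M^\circ \subset M$ be the invariant subcomplex formed by the simplices not containing $P$,
and let $Z^i \subset C^i(M^\circ)$ be the submodule of cocycles.

\begin{lemma}\label{lem-punct}
\begin{enumerate}
\item[(a)] We have $H^1(M^\circ) = 0$, and restriction gives isomorphisms
\[
H^2(M) \simeq H^2(M^\circ), \qquad H^1(M^G, \Z/m) \simeq H^1((M^\circ)^G, \Z/m).
\]
\item[(b)] There is a homomorphism of $G$-modules $\pi: C^2(M^\circ) \to Z^2$ which is the identity on $Z^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pushing radially away from $P$ is a deformation retraction of $M - P$ onto $M^\circ$, and of $M^G - P$ onto $(M^\circ)^G$.
Removing a point from a closed connected oriented manifold kills its top cohomology group
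and does not change the others. Applied to $M$ and to the component of $M^G$ through $P$, this gives (a).
It also gives $H^4(M^\circ) = 0$ and, by Poincar\'e duality, $H^3(M^\circ) \simeq H^3(M) \simeq H_1(M) = 0$.
Hence the sequences
\begin{gather*}
0 \to Z^3 \to C^3(M^\circ) \overset{d}{\to} C^4(M^\circ) \to 0, \\
0 \to Z^2 \to C^2(M^\circ) \overset{d}{\to} Z^3 \to 0
\end{gather*}
are exact. No simplex of dimension $3$ or $4$ lies in $M^G$, so $C^3(M^\circ)$ and $C^4(M^\circ)$ are free $\Z[G]$-modules.
Thus the first sequence splits and $Z^3$ is projective, so that the second sequence splits too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
We have
\[
H^1(M^G, \Z/m) = \bigoplus_{D \subset M^G} H^1(D, \Z) \otimes \Z/m,
\]
so we must show that the natural map $\Phi_M$ is bijective. By Lemmas \ref{lem-phi} and \ref{lem-punct}(a) restriction identifies
it with $\Phi_{M^\circ}$, and we work on $M^\circ$.

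\emph{Surjectivity.} By Lemma \ref{lem-orbits}(c) every class in the target is $[\rho(b)]$ for some invariant $b$.
Then $db$ is invariant and $\rho(db) = 0$, so $db = Nc$ by Lemma \ref{lem-orbits}(b).
Since $db$ is a cocycle, applying $\pi$ gives
\[
db = N\pi(c).
\]
Therefore $[\rho(b)] = \Phi[\pi(c)]$.

\emph{Injectivity.} Take a class in the kernel. Representing it on $M$, applying Lemma \ref{lem-inv} and restricting to $M^\circ$,
we obtain a representative $z \in Z^2$ with $Nz = db$ and $b$ invariant.
As $\rho(b)$ is a coboundary, Lemma \ref{lem-orbits}(c) gives an invariant $a$ with $\rho(b) = \rho(da)$,
and Lemma \ref{lem-orbits}(b) gives $b - da = Ne$. Then $N(z - de) = 0$, so $z - de = Tc$ by Lemma \ref{lem-orbits}(a).
Since $z - de$ is a cocycle, applying $\pi$ gives
\[
z - de = T\pi(c).
\]
Therefore $[z] = 0$ in $H^1(G, H^2(M^\circ))$.
\end{proof}

\begin{remark}
The isomorphism $\Phi_M$ depends neither on the triangulation nor on $P$ or $\pi$, as it was defined without them.
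If a loop $\gamma \subset M^G$ bounds a $2$-chain $S$ in $M$, then $b(\gamma) = (Nz)(S)$, so that
\[
\langle \Phi[z], \gamma \rangle = z(S + gS + \dots + g^{m-1}S) \bmod m.
\]
\end{remark}

\section{Actions with arbitrary stabilizers}
\label{sec-stab}

Let now $G = \Z/m$ act faithfully on $M$. For an irreducible curve $D \subset M$ let $G_D$ be the
subgroup preserving $D$, and let $m_D$ be the order of the subgroup fixing $D$ pointwise.
Let $\DD$ be the set of curves with $m_D > 1$. These are connected components of fixed loci of non-trivial subgroups, so they
are smooth and finite in number.

\begin{theorem}\label{thm-stab}
Suppose that $G = \Z/m$ acts faithfully, with $M^G \ne \emptyset$, on a smooth projective surface $M$ such that $H_1(M, \Z) = 0$.
Then
\[
H^1(G, H^2(M, \Z)) \simeq \bigoplus_{D \in \DD/G} H^1(D/G_D, \Z) \otimes \Z/m_D.
\]
\end{theorem}

For rational surfaces this group can already be computed by the method of \cite[Sections 4, 5.1]{KT}.
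A formula of the same shape describes the torsion in the homology of five-dimensional Seifert bundles \cite{Ko}.

\begin{proof}
We triangulate $M$ and define $M^\circ$ as before; the curves in $\DD$ are subcomplexes. Only the map $\rho$ has to change.
For $Y = M$ or $M^\circ$, restriction and reduction define
\[
\rho: C^*(Y)^G \to R^*(Y) := \Big( \bigoplus_{D \in \DD} C^*(D \cap Y, \Z/m_D) \Big)^G.
\]
We have $\rho N = 0$, since $m_D$ divides $|\Stab(\sigma)|$ for $\sigma \subset D$.
The $G_D$-orbits of simplices are the cells of $(D \cap Y)/G_D$, so
\[
H^1(R^*(Y)) = \bigoplus_{D \in \DD/G} H^1((D \cap Y)/G_D, \Z/m_D).
\]
For $Y = M$ this is the right-hand side of the theorem. Restriction to $M^\circ$ does not change it:
the radial retraction is equivariant, and the smooth projective curve $D/G_D$ loses at most one point.

Lemmas \ref{lem-orbits}(a) and \ref{lem-inv} made no use of the assumption on stabilizers.
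The assertions of Lemma \ref{lem-punct} about $H^*(M^\circ)$ and $\pi$ remain valid,
because simplices of dimension $3$ and $4$ still have trivial stabilizers.

Lemma \ref{lem-orbits}(b) was used only for $i = 1, 2$, and it still holds for $i \ge 1$.
Indeed, a simplex $\sigma$ of positive dimension with stabilizer $H \ne 1$
lies on a curve $D \subset M^H$, and $m_D = |H|$. So $\rho(c) = 0$ forces $|H|$ to divide $c(\sigma)$.

Lemma \ref{lem-orbits}(c) holds with target $R^i(Y)$. If two distinct curves $D, D' \in \DD$ meet, then $m_D$ and $m_{D'}$
are coprime, for otherwise both curves would lie in the smooth fixed locus of one subgroup of prime order.
Given $(\beta_D) \in R^i(Y)$, we may therefore define $c(\sigma)$ to be the least non-negative integer congruent
to $\beta_D(\sigma)$ modulo $m_D$ for all $D \supset \sigma$. This $c$ is invariant and $\rho(c) = (\beta_D)$.

Finally we set $\Phi[z] = [\rho(b)] \in H^1(R^*(Y))$, where $Nz = db$ and $b$ is invariant.
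Such a $b$ exists on $M$ by Lemma \ref{lem-inv}, and on $M^\circ$ by restriction.
Two choices of $b$ differ by some $da$ with $Ta$ constant, and this constant is zero because $NTa = 0$.
Thus $a$ is invariant and $[\rho(b)]$ does not depend on the choice. Independence of the representative $z$ is checked as in Lemma \ref{lem-phi}.
The proofs of surjectivity and injectivity in Section \ref{sec-proof} now apply word for word.
\end{proof}

\begin{example}
Let $M \subset \P(2,1,1,1)$ be a smooth del Pezzo surface
\[
w^2 = x^3y + y^4 + z^4 + \lambda y^2z^2,
\]
and let the generator of $G = \Z/6$ send $(w:x:y:z)$ to $(-w:e^{2\pi i/3}x:y:-z)$.
The only member of $\DD$ is the genus one curve $D = \{x = 0\}$, with $m_D = 3$.
The involution induced on $D$ has no fixed points, so $D/G$ has genus one and
Theorem \ref{thm-stab} gives $H^1(G, H^2(M, \Z)) \simeq (\Z/3)^2$.
This agrees with the computation in \cite[Section 5.1]{KT}.
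\end{example}

\begin{thebibliography}{Wei}

\bibitem[BP]{BP} F.~Bogomolov, Yu.~Prokhorov,
\emph{On stable conjugacy of finite subgroups of the plane Cremona group, I},
Cent. Eur. J. Math. {\bf 11} (2013), 2099--2105; arXiv:1306.3045.

\bibitem[Br]{Br} G.~E.~Bredon,
\emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[E1]{E1} A.~L.~Edmonds,
\emph{Aspects of group actions on four-manifolds},
Topology Appl. {\bf 31} (1989), 109--124.

\bibitem[E2]{E2} A.~L.~Edmonds,
\emph{Homologically trivial group actions on $4$-manifolds}, arXiv:math/9809055.

\bibitem[Il]{Il} S.~Illman,
\emph{Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group},
Math. Ann. {\bf 233} (1978), 199--220.

\bibitem[Ko]{Ko} J.~Koll\'ar,
\emph{Einstein metrics on five-dimensional Seifert bundles},
J. Geom. Anal. {\bf 15} (2005), 445--476.

\bibitem[KT]{KT} A.~Kresch, Yu.~Tschinkel,
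\emph{Cohomology of finite subgroups of the plane Cremona group}, arXiv:2203.01876.

\bibitem[Ma]{Ma} Yu.~I.~Manin,
\emph{Rational surfaces over perfect fields},
Publ. Math. IH\'ES {\bf 30} (1966), 55--113.

\bibitem[Sh]{Sh} E.~Shinder,
\emph{The Bogomolov-Prokhorov invariant of surfaces as equivariant cohomology}, arXiv:1604.01991.

\bibitem[Sw]{Sw} R.~G.~Swan,
\emph{A new method in fixed point theory},
Bull. Amer. Math. Soc. {\bf 65} (1959), 128--130.

\bibitem[Wei]{Wei} C.~A.~Weibel,
\emph{An introduction to homological algebra}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
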